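\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\col}{\colon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title{The closure of the universal Abel section and its singularities}
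\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Jb\to\Mb_{g,n}$ be any compactified universal Jacobian and let $\Z\subset\Jb$ be the closure of an Abel section. For Esteves' Jacobians, Abreu and Pacini identified the normalization of $\Z$ with a toric blowup of $\Mb_{g,n}$. We determine $\Z$ itself: at every point it is a union of explicit Cohen--Macaulay binomial germs, indexed by acyclic flows. For $g\ge2$ we prove that $\Z$ either is a normal local complete intersection or fails Serre's condition $S_2$, and that an inequality on curves with two components and two nodes decides which case occurs. We also decide when $\Z$ is smooth. In characteristic zero, lifting the section to the moduli space of connections gives a Cohen--Macaulay resolution which is unramified over $\Jb$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

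\subsection{History and motivation}
Fix a sequence of integers $\A=(a_1,\dots,a_n,m)$. The invertible sheaf $\L=\omega^m(\sum a_ip_i)$ defines a section of the universal Jacobian over $\mathcal M_{g,n}$, called the \emph{Abel section}. If $\Jb\to\Mb_{g,n}$ is a compactified universal Jacobian of the same degree, this section is usually not defined on all of $\Mb_{g,n}$. When $\Jb$ is fine, its minimal resolution is the closure $\Z\subset\Jb$ of its image.

Holmes \cite{H} and Marcus and Wise \cite{MW} extended the section over toroidal modifications of $\Mb_{g,n}$ in order to construct the double ramification cycle. Abreu and Pacini \cite{AP} treated Esteves' compactified Jacobians. Their main theorem says that the \emph{normalization} of $\Z$ is a toric blowup $\Mb_{\A,\mu}$ of $\Mb_{g,n}$, whose cones are indexed by acyclic flows. This blowup received a logarithmic modular interpretation in \cite{HMPPS} and a smooth refinement in \cite{Mo}.

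These results leave open the scheme structure of $\Z$. An example in \cite{MW} shows that the closure of an Abel section need not be normal. In this paper we compute the completed local rings of $\Z$, and we find exactly when the normalization in the theorem of Abreu and Pacini can be omitted. We allow all the compactified universal Jacobians classified in \cite{FPV}, fine or not, over an algebraically closed field $k$ of any characteristic. We assume $g\ge1$ and $2g-2+n>0$.

\subsection{The results}
A point $z$ of $\Jb$ is given by an invertible sheaf $L$ on a quasistable curve $X$. Let $\Phi(z)$ be the finite set of acyclic flows $\phi$ on the dual graph of $X$ such that $L$ is a twist of $\L|_X$ by $\phi$ (Definition \ref{def:Phi}).

\begin{Thm*}[\ref{thm:local}, \ref{cor:point}]
Formally at $z$, the stack $\Z$ is a union of explicitly embedded sheets without common components, one for each $\phi\in\Phi(z)$. Each sheet is Cohen--Macaulay. Up to a smooth factor, it is given by the equations
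\[
\prod_{\gamma(e)\phi(e)>0}t_e^{|\phi(e)|}=u^\gamma\prod_{\gamma(e)\phi(e)<0}t_e^{|\phi(e)|},
\]
where $\gamma$ runs over the cycles of the dual graph, $t_e$ smooths the node $e$, and $u$ varies in the toric part of $\Pic(X)$.
\end{Thm*}

Our main result is the following classification.

\begin{Thm*}[\ref{thm:main}]
The following conditions are equivalent.
\begin{enumerate}
\item For every stable curve $Y\cup Y^c$ with two smooth components and two nodes, and every invertible sheaf $L$ on it belonging to $\Jb$, we have $\big|\deg L|_Y-\deg\L|_Y\big|\le2$.
\item $\Z$ is a normal local complete intersection.
\item The morphism from the normalization of $\Z$ to $\Jb$ is a closed immersion.
\item $\Z$ is unibranch.
\end{enumerate}
If $g\ge2$, they are also equivalent to each of the following properties of $\Z$: local complete intersection, Gorenstein, Cohen--Macaulay, $S_2$.
\end{Thm*}

Theorem \ref{thm:smooth} characterizes the smoothness of $\Z$ in the same generality. For the Jacobian of a nondegenerate polarization $\mu$, a case which includes the setting of \cite{AP}, the criteria take a simple form. Away from separating nodes, $\deg\L-\mu$ is the multidegree of $\kappa\,\omega+\sum\theta_ip_i$ for some real numbers $\kappa,\theta_i$. List $\theta_1,\dots,\theta_n$ and $g-1$ copies of $2\kappa$ as $w_1,w_2,\dots$, in order of increasing absolute value, and set $\lambda=\frac12\sum|w_j|$.

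\begin{Thm*}[\ref{thm:classical}]
Let $n\ge1$. The stack $\Z$ is normal if and only if $\lambda<2$. It is smooth if and only if $\lambda<2$ and $\lambda-|w_1|-|w_2|<1$. If $g+n\ge9$, the blowup $\Mb_{\A,\mu}$ is smooth if and only if $\lambda-|w_1|-|w_2|<1$.
\end{Thm*}

Finally, the sheets can be separated without normalizing them. Let $\Jb^\natural\to\Jb$ be the affine bundle of connections on $L\otimes\L^{-1}$. The trivial connection lifts the Abel section to $\Jb^\natural$.

\begin{Thm*}[\ref{thm:conn}]
In characteristic zero, the closure of the lifted section is Cohen--Macaulay, and it is finite and unramified over $\Jb$. Its germs over a point $z$ are the sheets of $\Z$ at $z$.
\end{Thm*}

Section \ref{sec:prelim} contains preliminaries on flows and stability, and Section \ref{sec:binomial} studies the binomial variety of a flow. The local structure of $\Z$ is found in Section \ref{sec:local}, and the classification is proved in Section \ref{sec:global}. Section \ref{sec:pol} treats polarizations and lists what remains open. Section \ref{sec:comparison} relates our results to earlier work.

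\section{Flows on graphs and compactified Jacobians}\label{sec:prelim}

\subsection{Flows}
Let $\Gamma$ be a connected graph with vertex set $V$ and edge set $E$. Orient each edge $e$, from $e^-$ to $e^+$. A \emph{flow} is an element $\phi\in\ZZ^E$. Reversing $e$ changes the sign of $\phi(e)$, so $\phi$ gives a direction to every edge outside the set $E_0=\{e:\phi(e)=0\}$. We put
\[
\dv(\phi)=\sum_e\phi(e)(e^+-e^-)\in\ZZ^V,\qquad H_1=\ker(\dv).
\]
The flow is \emph{acyclic} if there is $f\col V\to\RR$ such that $df(e):=f(e^+)-f(e^-)$ has the same sign, possibly zero, as $\phi(e)$ for every $e$. Equivalently, the contraction $\Gamma/E_0$ has no directed cycle. Products of vectors in $\RR^E$ are taken coordinatewise.

For a nonempty proper subset $U\subset V$, let $\delta_U$ be the number of edges between $U$ and $U^c$. We call these the edges of $U$. The set $U$ is a \emph{bond} if $U$ and $U^c$ induce connected subgraphs. It is a \emph{directed cut} of $\phi$ if all its edges have nonzero flow and are directed away from $U$. In that case $-\dv(\phi)(U)$ is the sum of $|\phi(e)|$ over the edges of $U$. A \emph{directed bond} is a directed cut which is a bond.

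As in \cite{H,AP}, consider the cone
\[
C_\phi=\Big\{\ell\in\RR^E_{\ge0}:\sum_e\gamma(e)\phi(e)\ell_e=0\text{ for all }\gamma\in H_1\Big\}.
\]

\begin{Lem}\label{lem:rays}
Let $\phi$ be acyclic. Then $C_\phi$ contains a vector with positive entries. The supports of its extremal rays are the sets $\{e\}$ with $e\in E_0$ and the edge sets of the directed bonds. In particular, every edge outside $E_0$ is an edge of a directed bond, and only finitely many acyclic flows have a given divisor.
\end{Lem}

\begin{proof}
The cone is the nonnegative part of the vector space $\{\ell:\phi\ell=df\text{ for some }f\}$, which gives the first claim. Its extremal rays are spanned by the nonnegative vectors whose support is minimal among the nonzero vectors of this space. The space is the direct sum of $\RR^{E_0}$ and a rescaling of the coboundary space of $\Gamma/E_0$. The minimal supports in the latter are the edge sets of bonds, and such a set supports a nonzero vector of $C_\phi$ exactly when all its edges are directed the same way. The last assertions follow, since they give $|\phi(e)|\le\sum_v|\dv(\phi)(v)|$.
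\end{proof}

\subsection{Compactified universal Jacobians}
Consider a stable $n$-pointed curve of genus $g$ with two smooth components. The \emph{type} of a component is the triple $Y=(r;h,I)$ formed by its number of nodes, its genus and its set of markings. We write $Y^c$ for the type of the other component. Every bond of a stable graph has a type, obtained by contracting its two sides. A \emph{triangle} is the triple of types of the components of a stable curve with three smooth components which meet pairwise.

Let $\chi$ be the Euler characteristic of $\L$ on the fibers. Following \cite{FPV}, a \emph{V-function} is an integer-valued function $\sigma$ on types with two properties. First, $\sigma(Y)+\sigma(Y^c)-\chi\in\{0,1\}$; the type $Y$ is \emph{degenerate} if this number is $0$. Second, a triangle has $0$, $1$ or $3$ degenerate members, and accordingly $\sum\sigma(Y_i)-\chi$ belongs to $\{1,2\}$, $\{1\}$ or $\{0\}$.

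Consider the torsion-free rank-$1$ sheaves $F$ of characteristic $\chi$ on stable curves such that $\chi(F_Y)\ge\sigma(Y)$ for every subcurve $Y$ given by a bond. Here $F_Y$ is the restriction modulo torsion. These sheaves form an open substack of the stack of torsion-free rank-$1$ sheaves, and every open substack with a proper relative good moduli space over $\Mb_{g,n}$ arises in this way \cite[Theorem A]{FPV}. We fix $\sigma$, and we let $\Jb$ be the $\mathbb G_m$-rigidification of this stack. The closure $\Z\subset\Jb$ of the Abel section has its reduced structure.

A \emph{quasistable} curve is obtained from a stable one by inserting one smooth rational curve, called \emph{exceptional}, at each of some nodes. By \cite{EP}, see also \cite{MMUV}, pushforward identifies torsion-free rank-$1$ sheaves on families of stable curves with invertible sheaves on families of quasistable curves having degree $1$ on all exceptional components. Thus $\Jb$ is an open substack of the relative Picard space over the stack $\mathfrak M_{g,n}$ of prestable curves.

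For a point $z=(X,L)$ of $\Jb$ we set $M=L\otimes\L^{-1}$. If $\Gamma$ is the dual graph of $X$ and $D$ is the multidegree of $M$, we call the pair $(\Gamma,D)$ \emph{admissible}. The divisor $D$ has degree $0$, and it takes the value $1$ at exceptional vertices. Since $\Jb$ is open, contractions of admissible pairs are admissible.

For a type $Y=(r;h,I)$, define
\[
\zeta(Y)=\chi(\L|_Y)-\sigma(Y)-r/2.
\]
If $\Gamma$ is stable and $D$ has degree $0$, then $(\Gamma,D)$ is admissible if and only if
\begin{equation}\label{eq:stab}
-D(U)\le\zeta(U)+\delta_U/2\quad\text{for every bond }U.
\end{equation}
In this case every invertible sheaf with these discrete data belongs to $\Jb$.

\begin{Lem}\label{lem:zeta}
For every type $Y$ and every triangle $Y_1,Y_2,Y_3$ we have
\begin{gather}
\zeta(Y)+\zeta(Y^c)\in\{-1,0\},\label{eq:Z1}\\
\zeta(Y_3^c)-\zeta(Y_1)-\zeta(Y_2)\in\{0,1\}.\label{eq:Z2}
\end{gather}
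The function $Y\mapsto\zeta(Y^c)$ has the same two properties.
\end{Lem}

\begin{proof}
The quantity $\chi(\L|_Y)-r/2=\deg\L|_Y-\frac12\deg\omega|_Y$ is additive on subcurves, with total $\chi$. This gives \eqref{eq:Z1}. Put $s=\sum\sigma(Y_i)-\chi$ and $s_i=\sigma(Y_i)+\sigma(Y_i^c)-\chi$. The number in \eqref{eq:Z2} is $s-s_3$, and its analogue for $\zeta(Y^c)$ is $s_1+s_2-s$. Both lie in $\{0,1\}$ in each case allowed for a V-function.
\end{proof}

By \eqref{eq:Z1}, if equality holds in \eqref{eq:stab} for $U$, then \eqref{eq:stab} holds for $U^c$.

\section{The binomial variety of an acyclic flow}\label{sec:binomial}

Fix an acyclic flow $\phi$ on $\Gamma$. Define
\[
\Lambda_\phi=\{\gamma\phi:\gamma\in H_1\},\qquad P_\phi=\NN^E+\Lambda_\phi\subset\ZZ^E,\qquad W_\phi=\Spec k[P_\phi].
\]
The normalization of $W_\phi$ is the toric variety of $C_\phi$. Let $\TT=\Spec k[H_1]$. We write $t^a$ for the monomial of $a\in\ZZ^E$ and $u^\gamma$ for the characters of $\TT$. The assignment $u^\gamma\mapsto t^{\gamma\phi}$ embeds $W_\phi$ in $\mathbb A^E\times\TT$.

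A positive vector of $C_\phi$ vanishes on $\Lambda_\phi$ and is positive on the rest of $P_\phi$. Hence the ideal $J=(t_e)_{e\in E}$ cuts out the subtorus $O_\phi=\Spec k[\Lambda_\phi]$ of $\TT$. This is the unique closed orbit of $\mathbb G_m^E$ in $W_\phi$. So $W_\phi$ is normal, or smooth, as soon as it is so at one point of $O_\phi$. Moreover, the cycle space of a graph splits over its blocks, so
\begin{equation}\label{eq:blocks}
W_\phi\cong\mathbb A^{E_0}\times\prod_HW_{\phi|_H},
\end{equation}
where $H$ runs over the blocks of $\Gamma/E_0$. A bridge contributes a factor $\mathbb A^1$.

\begin{Prop}\label{prop:W}
Let $\phi$ be an acyclic flow.
\begin{enumerate}
\item The ideal of $W_\phi$ in $\mathbb A^E\times\TT$ is generated by the binomials $t^{(\gamma\phi)_+}-u^\gamma t^{(\gamma\phi)_-}$ for $\gamma\in H_1$, where the subscripts denote positive and negative parts. The simple cycles $\gamma$ suffice.
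\item $W_\phi$ is Cohen--Macaulay.
\item $W_\phi$ is smooth if and only if $\Gamma/E_0$ has a spanning tree $T$ such that, for each of its edges $e\notin T$, we have $|\phi(e)|=1$ and the path in $T$ from the source of $e$ to its target is directed.
\item $W_\phi$ is normal if and only if every directed bond has at most one edge with $|\phi(e)|>1$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The ideal is generated by the binomials $t^b-u^\gamma t^a$ with $b-a=\gamma\phi$, and these are multiples of the stated ones. Every $\gamma$ is a sum of simple cycles $\gamma_i$ without cancellation. Then $(\gamma\phi)_\pm=\sum(\gamma_i\phi)_\pm$, so the relation for $\gamma$ is the product of the relations for the $\gamma_i$.

For the other statements we may assume $E_0=\emptyset$ and orient $\Gamma$ so that $\phi>0$.

(2) The monoid $P=\NN^E+H_1$ is saturated. Indeed, the incidence matrix of $\Gamma$ is totally unimodular. So for $a\in\ZZ^E$, the system $\dv(\gamma)=0$, $a+\gamma\ge0$ has an integral solution whenever it has a rational one. By Hochster's theorem that normal affine monoid rings are Cohen--Macaulay \cite{Ho}, the ring $k[P]$ is Cohen--Macaulay. Division with remainder in each coordinate gives
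\[
P_\phi=\coprod_{0\le b_e<\phi(e)}(b+\phi P).
\]
Thus $k[P_\phi]$ is finite and free over $k[\phi P]\cong k[P]$, and (2) follows.

(3) The monoid $Q=P_\phi/\Lambda_\phi$ has no nonzero units and is generated by the classes of the edges. The $k[\Lambda_\phi]$-module $J/J^2$ is free, with basis indexed by the irreducible elements of $Q$. The codimension of $O_\phi$ is $|V|-1$. So if $W_\phi$ is smooth, then $Q$ is generated by a set $T$ of $|V|-1$ edges. The projection $\Lambda_\phi\to\ZZ^{E\setminus T}$ is then surjective, and hence bijective by a rank count. It follows that $T$ is a spanning tree, that $\phi=1$ outside $T$, and that $P_\phi=\NN^T\oplus\Lambda_\phi$. An edge $e\notin T$ is congruent modulo $\Lambda_\phi$ to the sum $\sum\pm\phi(e')e'$ along the path in $T$ from $e^-$ to $e^+$. All these signs must therefore be positive. Conversely, a tree as in (3) gives $P_\phi=\NN^T\oplus\Lambda_\phi$.

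(4) By (2) and Serre's criterion, $W_\phi$ is normal if and only if it is smooth along the orbits of codimension one. By Lemma \ref{lem:rays} these correspond to the directed bonds. Invert $t_e$ for all edges $e$ not belonging to a given directed bond. The result is the product of a torus with $W_{\phi'}$, where $\phi'$ is the flow on the two-vertex graph obtained by contracting those edges. The orbit in question becomes the closed orbit. Now apply (3) to $\phi'$.
\end{proof}

Suppose now that $\phi=1$ on every edge and that $\Gamma$ has a unique source and a unique sink. Write $x<y$ if $x\ne y$ and there is a directed path from $x$ to $y$. If $x$ and $y$ are incomparable, neither is the source or the sink, and we obtain four directed cuts
\begin{equation}\label{eq:four}
U=\{v:v<x\text{ or }v<y\},\qquad U\cup\{x\},\qquad U\cup\{y\},\qquad U\cup\{x,y\}.
\end{equation}

\begin{Prop}\label{prop:ci}
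In this situation, assume that every directed cut has at most three edges. Then $W_\phi$ is a complete intersection in $\mathbb A^E\times\TT$.
\end{Prop}

\begin{proof}
Let $x,y$ be incomparable. The edges of a cut in \eqref{eq:four} include all edges leaving $x$ if the cut contains $x$, and all edges entering $x$ otherwise. The same holds for $y$. If both vertices had valence at least $3$, one of the four cuts would have at least four edges. Hence all vertices of valence at least $3$ lie on one directed path $\Pi$ from the source to the sink.

Each vertex off $\Pi$ has one incoming and one outgoing edge. So the edges off $\Pi$ split into directed paths $\Pi_1,\dots,\Pi_b$ which meet $\Pi$ only at their endpoints. Let $\Pi_j'$ be the subpath of $\Pi$ with the same endpoints as $\Pi_j$. The cycles $\gamma_j=\Pi_j-\Pi_j'$ form a basis of $H_1$. Consider
\[
S=k[H_1][t_e:e\in E]\big/\big(t^{\Pi_j}-u^{\gamma_j}t^{\Pi'_j}:1\le j\le b\big).
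\]
This ring is flat over $k[H_1][t_e:e\in\Pi]$, because the multiplication maps $\mathbb A^{\Pi_j}\to\mathbb A^1$ are flat. So $S$ injects into its localization at $t^\Pi$. There all the $t_e$ are invertible, and the localization is $k[\ZZ^E]$. Hence $S=k[P_\phi]$.
\end{proof}

\section{The local structure of the closure}\label{sec:local}

Fix a $k$-point $z=(X,L)$ of $\Jb$, with dual graph $\Gamma$, and put $M=L\otimes\L^{-1}$. Choose a smooth chart of $\mathfrak M_{g,n}$ at $X$. Its completed local ring has the form $R=k[[t_e,s_j]]$, where $e\in E$, and the completed local ring of the universal curve $\X$ at the node $e$ is
\[
R[[x_e,y_e]]/(x_ey_e-t_e).
\]
Here $x_e$ and $y_e$ are the coordinates on the branches at $e^+$ and $e^-$, respectively. Let $q_e^+$ and $q_e^-$ be the origins of these branches, and set $\Delta=\prod t_e$.

A \emph{test ring} is a complete Noetherian local $R$-algebra $B$ with residue field $k$ and local structure map. Let $A$ be the completed local ring at $M$ of the relative Picard space of the chart. Local $R$-homomorphisms $A\to B$ correspond to isomorphism classes of invertible sheaves on $\X_B$ which restrict to $M$. Tensoring with $\L$ identifies $A$ with the completed local ring of a smooth chart of $\Jb$ at $z$. Let $I\subset A$ be the ideal of $\Z$. By excellence, $A/I$ is reduced, and $\Delta$ is a nonzerodivisor in it.

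\subsection{Twisters}
Let $\phi$ be a flow, $B$ an Artinian test ring, and $u\in(B^*)^E$. The complement of the nodes in $\X_B$ has one connected component for each vertex $v$. Take on it the trivial sheaf with generator $\epsilon_v$. On the completion at the node $e$, take the trivial sheaf with generator $\epsilon_e$. The punctured completion is the spectrum of $B((x_e))\times B((y_e))$, and on its two components we set
\begin{equation}\label{eq:glue}
\epsilon_{e^+}=x_e^{\phi(e)}\epsilon_e,\qquad\epsilon_{e^-}=u_e\,y_e^{-\phi(e)}\epsilon_e.
\end{equation}
By formal gluing \cite[\S2]{Ar}, this defines an invertible sheaf $\T(\phi,u)$ on $\X_B$. Grothendieck's existence theorem extends the definition to all test rings.

The sheaf $\T(\phi,u)$ has multidegree $\dv(\phi)$ and is isomorphic to $\T(\phi,1)\otimes\T(0,u)$. Its class depends only on the point $\gamma\mapsto\prod u_e^{\gamma(e)}$ of $\TT(B)$, which we also denote by $u$. On $X$, the map $u\mapsto\T(0,u)$ is the usual isomorphism of $\TT$ with the toric part of $\Pic(X)$.

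\begin{Lem}\label{lem:twist}
Let $B$ be a test ring in which $\Delta$ is a nonzerodivisor.
\begin{enumerate}
\item If $u^\gamma=t^{\gamma\phi}$ in $B[1/\Delta]$ for all $\gamma\in H_1$, then $\T(\phi,u)$ is trivial over $B[1/\Delta]$.
\item If $B=k[[\tau]]$, every invertible sheaf on $\X_B$ which is trivial on the generic fiber is isomorphic to some $\T(\phi,u)$ as in (1), with $\phi$ acyclic.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The cochain $(u_et_e^{-\phi(e)})_e$ is trivial on cycles. So there are elements $c_v\in B$, each a unit times a monomial in the $t_e$, with
\[
u_ec_{e^-}=t_e^{\phi(e)}c_{e^+}\quad\text{for all }e.
\]
Take the section $c_v\epsilon_v$ on the component $v$. At the node $e$, take $c_{e^+}x_e^{\phi(e)}\epsilon_e$ if $\phi(e)\ge0$, and $u_ec_{e^-}y_e^{-\phi(e)}\epsilon_e$ otherwise. By \eqref{eq:glue} these agree over each Artinian quotient of $B$, so they define a global section of $\T(\phi,u)$. At every closed point of $\X_B$, its local equation divides a power of $\Delta$. Hence it vanishes nowhere over $B[1/\Delta]$.

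(2) The surface $\X_B$ is normal, and the sheaf comes from a Cartier divisor $\sum f(v)X_v$ with $f\ge0$, where the $X_v$ are the components of $X$. Let $\ell_e$ be the valuation of $t_e$. The class group of $B[[x_e,y_e]]/(x_ey_e-t_e)$ is $\ZZ/\ell_e$, and the two branches have classes $1$ and $-1$. So $\phi(e):=-df(e)/\ell_e$ is an integer, and $\phi$ is acyclic. Take $u_e=(t_e/\tau^{\ell_e})^{\phi(e)}$ and $c_v=\tau^{f(v)}$. The section built in (1) then has divisor $\sum f(v)X_v$.
\end{proof}

\subsection{The sheets}

\begin{Def}\label{def:Phi}
For a flow $\phi$, let $X_\phi$ be the normalization of $X$ at the nodes with $\phi(e)\ne0$. We let $\Phi(z)$ be the set of acyclic flows $\phi$ such that the pullback of $M$ to $X_\phi$ is isomorphic to $\O\big(\sum_e\phi(e)(q_e^+-q_e^-)\big)$.
\end{Def}

For $\phi\in\Phi(z)$, the divisor $\dv(\phi)$ is the multidegree of $M$. So $\Phi(z)$ is finite by Lemma \ref{lem:rays}. The kernel of $\Pic(X)\to\Pic(X_\phi)$ is $O_\phi$. Hence an acyclic flow $\phi$ lies in $\Phi(z)$ if and only if $M\cong\T(\phi,u_\phi)$ for some $u_\phi\in O_\phi(k)$, which is then unique. In this case put
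\[
A_\phi=\widehat\O_{W_\phi,u_\phi}[[s_j]].
\]
This is a reduced Cohen--Macaulay test ring of dimension $\dim R$, in which $\Delta$ is a nonzerodivisor. It carries a tautological point $u\in\TT(A_\phi)$. The sheaf $\T(\phi,u)$ defines a homomorphism $A\to A_\phi$, whose kernel we call $I_\phi$. The closed subscheme defined by $I_\phi$ is the \emph{sheet} of $\phi$.

\begin{Thm}\label{thm:local}
For every $\phi\in\Phi(z)$ we have $A/I_\phi\cong A_\phi$, and
\[
I=\bigcap_{\phi\in\Phi(z)}I_\phi.
\]
In particular, $z\in\Z$ if and only if $\Phi(z)\neq\emptyset$.
\end{Thm}

\begin{proof}
Modulo the maximal ideal of $R$, the map $A\to A_\phi$ is induced by the closed immersion $O_\phi\to\Pic(X)$, $u\mapsto\T(\phi,u)$. Since the rings are complete, $A\to A_\phi$ is surjective.

By an \emph{arc} we mean a local $k$-homomorphism $A\to k[[\tau]]$ which does not kill $\Delta$. Let $K\subset A$ be a radical ideal such that $\Delta$ is a nonzerodivisor modulo $K$. Then $K$ is the intersection of the kernels of the arcs which kill $K$. Indeed, given $a\notin K$, choose a prime containing $K$ which is maximal among those not containing $a\Delta$. The quotient by this prime has dimension at most one, and its normalization gives an arc which does not kill $a$.

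It therefore suffices to show that $I$ and $\bigcap I_\phi$ are killed by the same arcs. The Abel section is closed over $\mathcal M_{g,n}$. So an arc kills $I$ if and only if the corresponding sheaf is trivial on the generic fiber. An arc killing $\bigcap I_\phi$ kills some $I_\phi$, and hence kills $I$ by Lemma \ref{lem:twist}(1). Conversely, by Lemma \ref{lem:twist}(2), an arc killing $I$ is given by a sheaf $\T(\phi,u)$ with $\phi$ acyclic and $(t,u)\in W_\phi(k[[\tau]])$. Reducing modulo $\tau$, we see that $\phi\in\Phi(z)$ and that $u$ reduces to $u_\phi$. So the arc factors through $A_\phi$.
\end{proof}

We now study how two sheets meet. We say that $X$ is \emph{of binary type} if $\Gamma$ has a bond with $g+1$ edges, that is, a bond whose two sides have arithmetic genus zero.

\begin{Prop}\label{prop:meet}
Two distinct sheets have no common component. If $X$ is not of binary type, their intersection has codimension at least two in each of them.
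\end{Prop}

\begin{proof}
Let $\phi\ne\phi'$ be in $\Phi(z)$, and put $\gamma=\phi-\phi'\in H_1$. Let $\mathfrak p\supset I_\phi+I_{\phi'}$ be a prime, $B=A/\mathfrak p$, and $E'=\{e:t_e\in\mathfrak p\}$. The two tautological points give $u,u'\in\TT(B)$ with $\T(\phi,u)\cong\T(\phi',u')$. We claim that
\begin{equation}\label{eq:nonzero}
\gamma(e)\ne0\quad\text{for some }e\in E'.
\end{equation}
Otherwise the binomial relations give $u^\gamma=t^{\gamma\phi}$ and $u'^\gamma=t^{\gamma\phi'}$ in the fraction field of $B$. Then $\prod t_e^{\gamma(e)^2}=u^\gamma/u'^\gamma$ is a unit of $B$, which is false. In particular $\Delta\in\mathfrak p$, and the first statement follows.

Assume now that $\dim B=\dim R-1$. By flatness, the prime $\mathfrak q$ of $k[P_\phi]$ below $\mathfrak p$ has height one. It contains $\Delta$, so $E'$ is the support of an extremal ray of $C_\phi$. If $E'=\{e\}$, the two binomial relations for $\gamma$ force $\gamma(e)\phi(e)=\gamma(e)\phi'(e)=0$, against \eqref{eq:nonzero}. So, by Lemma \ref{lem:rays}, $E'$ is the edge set of a bond.

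Put $R'=R/(t_e:e\in E')$. We claim that $R'\to B$ is injective. After inverting the remaining $t_e$, the ring $k[P_\phi]/\mathfrak q$ becomes the group algebra of $\ZZ^{E\setminus E'}+\Lambda_\phi$, which is free over $k[\ZZ^{E\setminus E'}]$. The ring $A_\phi/\mathfrak qA_\phi$ is a completed local ring of $R'\otimes_{k[\NN^{E\setminus E'}]}k[P_\phi]/\mathfrak q$. Hence it becomes flat over $R'$ after inverting the same $t_e$. Since $\mathfrak p$ is a minimal prime of this ring and contains none of these $t_e$, going-down proves the claim.

Over $R'$ the curve is a union $\Y_1\cup\Y_2$, glued along sections $q_e$ for $e\in E'$, and the generic fiber of each $\Y_i$ is smooth. By \eqref{eq:glue}, the restriction of $\T(\phi,u)$ to $\Y_{i,B}$ is the tensor product of two sheaves. One is $\O(\sum_{e\in E'}\pm\phi(e)q_e)$, with signs given by the orientation. The other is the twister of $\Y_i$ defined by the restrictions of $\phi$ and $u$. It is generically trivial by Lemma \ref{lem:twist}(1), whose proof applies to $\Y_i$. The same holds for $\phi'$. Therefore, on the generic fiber of $\Y_i$ over $R'$,
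\[
\sum_{e\in E'}\pm\gamma(e)q_e\sim0.
\]

Let $g_i$ be the genus of $\Y_i$. The map $\Spec R'\to\mathfrak M_{g_i,|E'|}$ is flat, because our chart is smooth over $\mathfrak M_{g,n}$. So the relation holds on every smooth $|E'|$-pointed curve of genus $g_i$. Moving a point $q_e$ with $\gamma(e)\neq0$, we find $\gamma(e)(q-q')\sim0$ for all general points $q,q'$. This forces $g_i=0$ for $i=1,2$, so $X$ is of binary type.
\end{proof}

\begin{Cor}\label{cor:point}
Let $z\in\Z$.
\begin{enumerate}
\item The sheets at $z$ are Cohen--Macaulay and have no common components. If $\Z$ is unibranch at $z$, then $|\Phi(z)|=1$.
\item $\Z$ is smooth (respectively, normal) at $z$ if and only if $\Phi(z)=\{\phi\}$ and $\phi$ satisfies the condition in part (3) (respectively, part (4)) of Proposition \ref{prop:W}.
\item If $X$ is not of binary type, then $\Z$ is $S_2$ at $z$ if and only if it is Cohen--Macaulay at $z$, if and only if $|\Phi(z)|=1$.
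\end{enumerate}
\end{Cor}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{thm:local} and Propositions \ref{prop:W} and \ref{prop:meet}. In case (3), the finite birational extension $A/I\subset\prod A_\phi$ is an isomorphism in codimension one. If $A/I$ is $S_2$, it is an equality. Then there is only one factor, because $A/I$ is local. The other implications follow from (1).
\end{proof}

\begin{Exa}\label{exa:binary}
The hypothesis in (3) is needed. Let $X$ consist of two smooth rational curves meeting in $g+1$ nodes, and let $M$ have bidegree $(-d,d)$ with $d\ge g+1$. There are $\binom{d-1}{g}$ sheets, one for each positive flow of total $d$. Yet $\Z$ is Cohen--Macaulay at $z$.

Indeed, the locus in $\Spec A$ where the universal sheaf has a section is determinantal of expected codimension $g$. The locus where all $t_e$ vanish has codimension $g+1$. Outside it the curves are irreducible, so a degree-$0$ invertible sheaf with a section is trivial. Hence the determinantal locus has codimension $g$ and is Cohen--Macaulay. Its generic points lie over smooth curves, where it is the reduced zero section. So it equals $\Spec A/I$.
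\end{Exa}

\subsection{Separating the sheets}
Let $\Jb^\natural\to\Jb$ parametrize relative connections $\nabla\col M\to M\otimes\omega$, taken with respect to the derivation $\O\to\Omega\to\omega$. The obstruction to their existence is a section of $R^1\pi_*\omega=\O$, where $\pi$ is the universal quasistable curve. It vanishes on smooth curves because $\deg M=0$, and hence it vanishes everywhere. So $\Jb^\natural$ is a torsor under the Hodge bundle. The trivial connection on $\O$ lifts the Abel section over $\mathcal M_{g,n}$ to $\Jb^\natural$. Let $\Z^\natural$ be the closure of this lift.

\begin{Thm}\label{thm:conn}
If $k$ has characteristic zero, then for every $z$
\[
\Z^\natural\times_{\Jb}\Spec A\cong\coprod_{\phi\in\Phi(z)}\Spec A_\phi.
\]
Hence $\Z^\natural$ is Cohen--Macaulay, and $\Z^\natural\to\Z$ is finite, unramified and birational. Away from curves of binary type, it is the $S_2$-ification of $\Z$.
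\end{Thm}

\begin{proof}
Write $\Jb^\natural\times_{\Jb}\Spec A=\Spec A^\natural$. Since $dx_e/x_e=-dy_e/y_e$ generates $\omega$ at the node $e$, the formulas
\[
\nabla\epsilon_v=0,\qquad\nabla\epsilon_e=-\phi(e)\,\epsilon_e\otimes\frac{dx_e}{x_e}
\]
are compatible with \eqref{eq:glue}. They define connections on $\T(\phi,u)$ over the Artinian quotients of $A_\phi$, and so a surjection $A^\natural\to A_\phi$ extending $A\to A_\phi$. The section in Lemma \ref{lem:twist}(1) is horizontal. So this map agrees with the lifted Abel section after inverting $\Delta$.

Scheme-theoretic closure commutes with flat base change. Thus the ideal of $\Z^\natural$ is the kernel of $A^\natural\to(A/I)[1/\Delta]$. By Theorem \ref{thm:local}, this is the kernel of $A^\natural\to\prod A_\phi$. At the closed point of $\Spec A_\phi$, the connection has residue $-\phi(e)$ at $q_e^+$. In characteristic zero these residues determine $\phi$. So the kernels of the maps $A^\natural\to A_\phi$ are pairwise comaximal, and $A^\natural\to\prod A_\phi$ is surjective.

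This proves the isomorphism. The other assertions can be checked after completion, and they follow from Propositions \ref{prop:W} and \ref{prop:meet}.
\end{proof}

\section{The singularities of the universal closure}\label{sec:global}

\subsection{Normality}
On a curve $Y\cup Y^c$ with two nodes, the largest admissible value of $-D(Y)$ is the integer $\zeta(Y)+1$. So the numerical condition of the introduction reads
\begin{equation}\label{eq:star}
\zeta(Y)\le1\quad\text{for every type $Y$ with two nodes.}\tag{$*$}
\end{equation}

\begin{Thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:star} holds.
\item $\Z$ is a normal local complete intersection.
\item The morphism from the normalization of $\Z$ to $\Jb$ is a closed immersion.
\item $\Z$ is unibranch.
\end{enumerate}
If they fail and $g\ge2$, then $\Z$ is not $S_2$.
\end{Thm}

For $g=1$ the stack $\Z$ is a divisor in the smooth stack $\Jb$, so the hypothesis $g\ge2$ cannot be dropped.

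We first show that \eqref{eq:star} controls types with any number of nodes. For a type $Y=(r;h,I)$ with $r\ge3$, put
\[
Y^-=(2;h,I),\qquad Y^+=(2;h+r-2,I).
\]
These triples may fail to be types, because of the stability requirement on the curve.

\begin{Lem}\label{lem:bound}
Assume \eqref{eq:star}. If $Y$ has $r\ge3$ nodes, then $\zeta(Y)\le3/2$. If equality holds, then $Y^-$ and $Y^+$ are types and $\zeta(Y^\pm)=1$.
\end{Lem}

\begin{proof}
Consider the type $S=(r;0,\emptyset)$. The triple $Y^-$ is a type unless $Y=S$, and $Y^+$ is a type unless $Y^c=S$. In these exceptional cases set $\zeta(Y^-)=0$ or $\zeta(Y^+)=0$, respectively. We claim that
\[
\zeta(Y)\le\zeta(Y^-)+\zeta(S)+1,\qquad\zeta(Y)+\zeta(S)\le\zeta(Y^+).
\]
For the first inequality, apply \eqref{eq:Z2} to the triangle $Y^-,S,Y^c$ in which $S$ meets $Y^c$ in $r-1$ nodes and the other two pairs meet once. If $Y=S$, the inequality is trivial. For the second, use the triangle $Y,S,(Y^+)^c$ in which $S$ meets $Y$ in $r-1$ nodes and the other two pairs meet once. If $Y^c=S$, use \eqref{eq:Z1} instead. Adding the two inequalities gives
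\[
2\zeta(Y)\le1+\zeta(Y^-)+\zeta(Y^+)\le3.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:structure}
Assume \eqref{eq:star}. Let $(\Gamma,D)$ be admissible, and let $\phi$ be an acyclic flow with $\dv(\phi)=D$.
\begin{enumerate}
\item We have $|\phi(e)|\le1$ unless $e$ is a bridge, and $\phi$ is the only acyclic flow with divisor $D$.
\item Let $H$ be a block of $\Gamma/E_0$ with at least two edges, viewed as a contraction of $\Gamma$. Then $H$ is stable and has a unique source and a unique sink. Each directed cut $U$ of $H$ is a bond, with $\delta_U\in\{2,3\}$ and $\zeta(U)=\delta_U/2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $U$ be a directed bond with $\delta_U\ge2$. Contracting its two sides gives an admissible pair. Since $-D(U)\ge2$, neither vertex is exceptional, so \eqref{eq:stab} applies:
\[
\delta_U\le-D(U)\le\zeta(U)+\delta_U/2.
\]
By \eqref{eq:star} and Lemma \ref{lem:bound}, we have $\zeta(U)\le\min(\delta_U,3)/2$. Hence $\delta_U\le3$, $\zeta(U)=\delta_U/2$, and $|\phi|=1$ on the edges of $U$. With Lemma \ref{lem:rays}, this gives the bound in (1).

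Let $\phi'$ be another acyclic flow with divisor $D$, and put $\gamma=\phi-\phi'\in H_1$. Choose $f$ such that $df$ has the same signs as $\phi$. Then $\sum_e\gamma(e)df(e)=0$. Every term is nonnegative, because $\gamma$ vanishes on bridges and $|\phi|,|\phi'|\le1$ on the other edges. So $\gamma$ vanishes wherever $\phi\ne0$. By symmetry it vanishes wherever $\phi'\ne0$, and thus $\gamma=0$. This proves (1).

On $H$ the flow is $\pm1$, so its divisor is even at vertices of valence two. Hence $H$ has no exceptional vertices.

Suppose that $H$ has two sources, of genera $h_1,h_2$ and with markings $I_1,I_2$. Since $H$ is a block, each source is a directed bond with at least two edges. By the first paragraph and Lemma \ref{lem:bound}, the triples $Y_i=(2;h_i,I_i)$ are types with $\zeta(Y_i)=1$. As $H$ contains a cycle, $h_1+h_2\le g-1$. Consider
\[
Y_3=\big(2;\,g-1-h_1-h_2,\,(I_1\cup I_2)^c\big).
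\]
If $Y_3$ has genus zero and no markings, then $Y_2=Y_1^c$, which contradicts \eqref{eq:Z1}. Otherwise $Y_1,Y_2,Y_3$ is a triangle, and \eqref{eq:Z2} gives $\zeta(Y_3^c)\ge2$, which contradicts \eqref{eq:star}. So the source is unique.

The function $Y\mapsto\zeta(Y^c)$ also satisfies \eqref{eq:Z1}, \eqref{eq:Z2} and \eqref{eq:star}. Applied to it, the same argument shows that the sink is unique. If $U$ is a directed cut, each vertex of $U$ is joined to the source inside $U$, and each vertex of $U^c$ is joined to the sink inside $U^c$. So $U$ is a bond, and the first paragraph applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and let $z\in\Z$. By Proposition \ref{prop:structure}(1) we have $\Phi(z)=\{\phi\}$, and $W_\phi$ is normal by Proposition \ref{prop:W}(4). It is a local complete intersection by \eqref{eq:blocks} and Propositions \ref{prop:structure}(2) and \ref{prop:ci}. Theorem \ref{thm:local} now gives (2). Condition (3) says that $\Z$ is normal, so (2) implies (3), and (3) implies (4).

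Assume that (1) fails, and choose a type $Y=(2;h,I)$ with $d:=\zeta(Y)+1\ge3$. We build a stable graph $\Gamma$ from two vertices $b,b'$ of genus zero joined by two edges. If $h=0$, put the markings $I$ on $b$. If $h>0$, attach to $b$ by a bridge a leaf of genus $h$ carrying the markings $I$. Do the same at $b'$, using $Y^c$.

The bonds of $\Gamma$ come from the double edge and from the bridges, and the degrees across them can be prescribed independently. Choose $D$ so that equality holds in \eqref{eq:stab} for each leaf and for the side of the double edge containing $b$. By \eqref{eq:Z1}, the pair $(\Gamma,D)$ is admissible.

Let $\phi$ and $\phi'$ be the flows with divisor $D$ which take the values $(1,d-1)$ and $(2,d-2)$ on the two edges from $b$ to $b'$. They are acyclic, and they agree on the bridges. On a curve $X$ with dual graph $\Gamma$, the sheaf $M=\T(\phi,1)$ defines a point $z$ of $\Jb$ with $\phi\in\Phi(z)$. The curve $X_\phi=X_{\phi'}$ is a disjoint union of curves of compact type. The divisors attached to $\phi$ and $\phi'$ in Definition \ref{def:Phi} differ by degree-$0$ divisors on the rational components $b$ and $b'$. So they are linearly equivalent, and $\phi'\in\Phi(z)$.

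By Corollary \ref{cor:point}(1), $\Z$ is not unibranch at $z$. If $g\ge2$, then $\Gamma$ has no bond with $g+1$ edges, so $\Z$ is not $S_2$ at $z$ by Corollary \ref{cor:point}(3).
\end{proof}

\subsection{Smoothness}
Consider a stable curve whose dual graph is a cycle of length four, with components $Y_0,Y_1,Y_\infty,Y_2$ in cyclic order. We call it a \emph{bad square} if $\zeta\ge1$ on each of
\[
Y_0,\qquad Y_0\cup Y_1,\qquad Y_0\cup Y_2,\qquad Y_0\cup Y_1\cup Y_2.
\]
Like \eqref{eq:star}, this condition involves only types with two nodes.

\begin{Thm}\label{thm:smooth}
The stack $\Z$ is smooth if and only if \eqref{eq:star} holds and there is no bad square.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:main} we may assume \eqref{eq:star}.

Given a bad square, let $\phi$ be equal to $1$ along both paths from $Y_0$ to $Y_\infty$. We check \eqref{eq:stab} for $D=\dv(\phi)$. On the four subcurves above we have $\zeta=1$ and $-D=2$. So equality holds for them, and the inequality holds for their complements. For $i=1,2$, formula \eqref{eq:Z2} gives
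\[
\zeta(Y_0\cup Y_i)-\zeta(Y_0)-\zeta(Y_i)\in\{0,1\}.
\]
Thus $\zeta(Y_i)\in\{-1,0\}$, and $\zeta(Y_i^c)\ge-1$ by \eqref{eq:Z1}. As $D(Y_i)=0$, the remaining inequalities hold. So $\T(\phi,1)$ defines a point of $\Z$. Its sheet has the equation $t_1t_2=u\,t_3t_4$, which is singular.

Conversely, suppose that $\Z$ is singular at $z$, and write $\Phi(z)=\{\phi\}$. By \eqref{eq:blocks}, some $W_{\phi|_H}$ is singular, with $H$ as in Proposition \ref{prop:structure}(2). If the vertices of $H$ were totally ordered, a directed path through all of them would satisfy Proposition \ref{prop:W}(3). So there are incomparable vertices $x,y$. The four cuts \eqref{eq:four} are bonds with $\delta\in\{2,3\}$ and $\zeta=\delta/2$.

Contract $U$ to a vertex $v_0$, and the complement of $U\cup\{x,y\}$ to a vertex $v_\infty$. We obtain a cycle $v_0,x,v_\infty,y$, possibly with extra edges. Delete each extra edge and add $1$ to the genus of one of its endpoints, choosing $x$ or $y$ whenever possible. The type $Y$ of each of the four cuts is unchanged if it had two edges, and it becomes $Y^-$ or $Y^+$ if it had three. By Lemma \ref{lem:bound}, the four new triples are types with $\zeta=1$. In particular $v_0$ and $v_\infty$ are stable. So are $x$ and $y$, since each is unchanged or has positive genus. We have found a bad square.
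\end{proof}

\section{Polarizations and further problems}\label{sec:pol}

\subsection{Numerical criteria}
Assume $n\ge1$, and let $\Jb$ be defined by a nondegenerate universal polarization $\mu$. An invertible sheaf $L$ on a stable curve then belongs to $\Jb$ when $\deg L|_U\ge\mu(U)-\delta_U/2$ for all bonds $U$, and the right-hand sides are not integers. We write $\Mb_{\A,\mu}$ for the normalization of $\Z$.

This includes the setting of \cite{AP}. Indeed, $(p_1,\mu)$-quasistability for an arbitrary $\mu$ is stability for the sum of $\mu$ and the multidegree of
\begin{equation}\label{eq:perturb}
\varepsilon\Big(p_1-\frac{\omega+\sum p_i}{2g-2+n}\Big),\qquad0<\varepsilon\ll1.
\end{equation}

By \cite{KP}, every universal polarization is the multidegree of a real line bundle on the universal curve. So there are real numbers $\kappa,\theta_i$ with $(2g-2)\kappa+\sum\theta_i=0$ such that
\[
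\deg\L|_Y-\mu(Y)=2h\kappa+\sum_{i\in I}\theta_i\quad\text{for every type }Y=(2;h,I).
\]
Put $N=g-1+n$. List the $\theta_i$ and $g-1$ copies of $2\kappa$ as $w_1,\dots,w_N$, with $|w_1|\le\dots\le|w_N|$, and set $\lambda=\frac12\sum|w_j|$.

\begin{Thm}\label{thm:classical}
With this notation, the following hold.
\begin{enumerate}
\item $\Z$ is normal if and only if $\lambda<2$.
\item $\Z$ is smooth if and only if $\lambda<2$ and $\lambda-|w_1|-|w_2|<1$.
\item If $\Mb_{\A,\mu}$ is smooth, then $\lambda-|w_1|-|w_2|<1$. For $g+n\ge9$ the converse holds, and in that case $\Mb_{\A,\mu}=\Z$.
\end{enumerate}
\end{Thm}

\begin{proof}
For $J\subset\{1,\dots,N\}$ put $w_J=\sum_{j\in J}w_j$. Each nonempty proper subset $J$ defines a type with two nodes, and all such types arise in this way. For this type we have $w_J\notin\ZZ$ and $\zeta=\lfloor w_J\rfloor$. Say that $j$ is \emph{misplaced} by $J$ if $w_j>0$ and $j\notin J$, or if $w_j\le0$ and $j\in J$. Then
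\[
w_J=\lambda-\sum_{j\text{ misplaced}}|w_j|.
\]
In particular \eqref{eq:star} is equivalent to $\lambda<2$, which proves (1).

A bad square is given by a partition into nonempty sets $J_0,J_1,J_\infty,J_2$ such that $w_J>1$ for $J=J_0$, $J_0\cup J_1$, $J_0\cup J_2$ and $J_0\cup J_1\cup J_2$. Given one, pick $i\in J_1$ and $j\in J_2$. One of the four sets misplaces both $i$ and $j$, so $\lambda-|w_1|-|w_2|>1$. Conversely, if $\lambda-|w_1|-|w_2|\ge1$, take
\[
J_1=\{1\},\quad J_2=\{2\},\quad J_0=\{j\ge3:w_j>0\},\quad J_\infty=\{j\ge3:w_j\le0\}.
\]
The four sums are at least $1$. Hence $J_0$ and $J_\infty$ are nonempty, and the sums exceed $1$. So this is a bad square, and (2) follows from Theorem \ref{thm:smooth}.

For (3), keep the last square, with no assumption on $\lambda$. Consider the real flow $\psi$ with values $c$ and $c+w_1$ along $Y_0,Y_1,Y_\infty$, and values $w_{J_0}-c$ and $w_{J_0}-c+w_2$ along $Y_0,Y_2,Y_\infty$. Since
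\[
w_{J_0}+\min(0,w_1)+\min(0,w_2)>1,
\]
we can choose $c$ so that all four values exceed $1/2$. Rounding them to nearest integers gives a positive acyclic flow $\phi$. A bond $U$ corresponding to a set $J$ has $-\dv(\psi)(U)=w_J$, so $-\dv(\phi)(U)\le\lfloor w_J\rfloor+1$. Thus $\dv(\phi)$ is admissible, and $\phi$ indexes a sheet at some point of $\Z$. The cone $C_\phi$ has dimension three and four extremal rays. So the normalization of this sheet is singular, and $\Mb_{\A,\mu}$ is not smooth.

Finally, if $N\ge8$, then $|w_1|+|w_2|\le4\lambda/N\le\lambda/2$. So $\lambda-|w_1|-|w_2|<1$ implies $\lambda<2$, and $\Z$ is smooth by (2).
\end{proof}

\begin{Exa}
Take $m=0$ and $\sum a_i=0$, and let $\Jb$ parametrize $(p_1,0)$-quasistable sheaves. This is the Jacobian used in \cite{AP} for the double ramification cycle. By \eqref{eq:perturb}, the stack $\Z$ is normal exactly when $\sum|a_i|\le2$, or when $\sum|a_i|=4$ and $a_1>0$. In all other cases with $g\ge2$ it is not $S_2$. For $n=2$ and $(a_1,a_2)=(2,-2)$, it is a normal local complete intersection, and it is smooth if and only if $g\le2$.
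\end{Exa}

\subsection{Further problems}
Three questions are not settled here. First, Corollary \ref{cor:point} and Example \ref{exa:binary} determine the Cohen--Macaulay locus of $\Z$ except over curves of binary type with more than two components. There Theorem \ref{thm:local} gives the local ring, but we have no combinatorial formula for its depth. Second, we have not classified the smooth stacks $\Mb_{\A,\mu}$ with $g+n\le8$ and $\lambda>2$. Third, the proof of Theorem \ref{thm:conn} fails in characteristic $p$, because residues only see flows modulo $p$.

\section{Comparison with previous works}\label{sec:comparison}

Normalizing the sheets in Theorem \ref{thm:local} gives toric charts with cones $C_\phi$. These are the cones $C_{\Gamma,\mathcal E,\phi}$ of \cite{AP}, after exchanging the two halves of each subdivided edge; the exchange is needed because \cite{AP} puts degree $-1$ on exceptional vertices. Lemma \ref{lem:rays} restates the description of their rays given there. What we add is the structure of the sheets before normalization, the way they meet in $\Jb$, and the resulting classification. The spaces in \cite{HMPPS} and \cite{Mo} are normal, so they do not record this information. It is remarked in \cite{AP} and \cite{Mo} that $\Mb_{\A,\mu}$ is singular in general, and Theorem \ref{thm:classical}(3) makes this precise.

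The condition in Definition \ref{def:Phi} is the twist condition of Farkas and Pandharipande \cite{FP}. The set-theoretic description of the closure by twists is known from \cite{H,MW,HS}, and the class of the closure on the Picard stack is computed in \cite{BHPSS}. Lemma \ref{lem:twist}(2) is a form of the classical description of twisters; see for instance \cite{EM}.

Unsaturated binomial charts with variables for edges and cycles, such as $W_\phi$, are used by Holmes and Schmitt \cite{HS} to study the double ramification locus. For $\phi=1$, the rings $k[P_\phi]$ are, up to Laurent variables, the semigroup rings of posets studied in \cite{BFLR}, where a planarity criterion for complete intersections is given.

Marcus and Wise \cite[\S2.2]{MW} showed that the closure can fail to be normal along curves with two rational components and two nodes, because different flows give the same sheaves. The last part of the proof of Theorem \ref{thm:main} adapts their example. The theorem shows that this is the only obstruction to the normality of $\Z$, in every genus and for every compactified universal Jacobian.

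Finally, Kass and Pagani \cite{KP} proved that, for a nondegenerate polarization, the Abel section is a morphism exactly when $\L$ is stable on all curves with two smooth components and at least two nodes. In that case $\Z\cong\Mb_{g,n}$. Theorems \ref{thm:main} and \ref{thm:smooth} give criteria of the same kind for the weaker properties that $\Z$ be normal or smooth.

\end{document}
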